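\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hmu}{\widehat{\mu}_n}
\newcommand{\cconv}{\operatorname{\overline{conv}}}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A second-moment proof of the convergence rates of robust thin-plate splines for discretely sampled functional data}
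\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalogridis, Nagy and Cavazzutti recently obtained rates of convergence for thin-plate spline M-estimators of the location of a discretely sampled random field. Their proofs rest on metric entropy, maximal inequalities for empirical processes and a spectral expansion of a Sobolev kernel. We give one short proof for fixed and random designs that uses none of these tools. The domain is cut into small cells, and the monotonicity of the score bounds the nonlinear part of the objective function from below by a sum of integrals in one real variable. A mean and a variance then suffice. The proof needs fewer assumptions, gives a finite-sample bound, and shows that the parametric rate is attainable for every penalty order $r>d/2$, whereas the earlier limit conditions allow it only for $r>2d$.
\end{abstract}

\section{Introduction}
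\label{sec:1}

A basic task in functional data analysis is to estimate the centre $\mu_0$ of a random field on a domain $\I \subset \R^d$ from $n$ independent copies. Each copy is usually recorded with noise at finitely many points, so that the data take the form
\begin{align}
\label{eq:model}
Y_{ij} = \mu_0(\bT_{ij}) + \epsilon_i(\bT_{ij}), \quad (j=1,\ldots,m_i;\ i=1,\ldots,n).
\end{align}
The process $\epsilon_i$ contains both the deviation of the $i$th field from $\mu_0$ and the measurement error. Its values at different points may be arbitrarily dependent and may have heavy tails.

For $d=1$, \citet{CY} found the minimax rates for the mean function and showed that least-squares smoothing splines attain them. \citet{KVA} extended the upper bounds to general convex losses. \citet*{KNC}, henceforth KNC, treated all dimensions by means of thin-plate splines. Their main result, stated as their Theorem~2 for fixed designs and their Theorem~3 for random designs, bounds the squared $L_2(\I)$ error by $n^{-1}$ plus the cost of discretization.

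The hard step in results of this kind is to control the nonlinear remainder of the objective function uniformly over an infinite-dimensional ball. For independent observations this has been done with covering numbers and an exponential inequality \citep{K22}, and with symmetrisation and contraction \citep{K26}. For repeated measurements with the square loss, \citet{YYZ} use local Rademacher averages. The proofs of KNC are the only ones of their theorems that we know. They combine the entropy of Sobolev balls with two bracketing inequalities, one for each design, and they also use the norm comparisons of \citet{Utr} and a Mercer-type expansion of a reproducing kernel.

We show that the remainder can be handled with second moments alone. The paper has two contributions.
\begin{enumerate}
\item We prove both rate theorems of KNC by a single argument. Apart from elementary probability, it uses only the cone condition and the Sobolev--Morrey and Poincar\'e inequalities on the unit ball.
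\item The argument is non-asymptotic, dispenses with their assumption of bounded score increments, and weakens their limit conditions. As a result, the parametric rate is obtained for the classical thin-plate spline, $d=r=2$.
\end{enumerate}

Several ingredients are borrowed. The penalty-weighted norm \citep[see][Chapter~13]{EL}, the decomposition of the objective function and the variance calculation for its linear term follow KNC. Localisation by convexity is classical; \citet{HP} combine it with means and variances in finite dimensions. That the remainder of a convex loss is nonnegative and needs only a lower bound is the starting point of \citet{Men}. Binning appears in robust regression in \citet{BCZ}, where it is part of the estimator. What we have not found elsewhere is the cellwise bound in Step~2 of the proof of Theorem~\ref{thm:1}, which replaces the empirical process theory.

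\paragraph{Notation.} Throughout, $\I \subset \R^d$ is open, bounded and connected with Lipschitz boundary, and $r$ is an integer with $2r>d$. We write $\B$ for the open unit ball of $\R^d$, $|Q|$ for the Lebesgue measure of a set $Q$ and $\cconv Q$ for its closed convex hull. Put $|D^r g|^2 = \sum_{|\alpha|=r} (r!/\alpha!) (\partial^\alpha g)^2$, with weak derivatives. This is the squared Euclidean norm of the tensor of $r$th derivatives, so it is invariant under orthogonal changes of coordinates. The Beppo Levi space $\BL_r$ consists of the continuous $g:\R^d \to \R$ with $|g|_r^2 := \int_{\R^d} |D^r g|^2 < \infty$. On every ball, such functions belong to the Sobolev space $\mathcal{H}^r$. The semi-inner product associated with $|\cdot|_r$ is $(\cdot,\cdot)_r$, and for $\lambda>0$ we set
\begin{align*}
\|g\|_2^2 = \int_\I g(\bt)^2 \dd \bt, \qquad \|g\|_\lambda^2 = \|g\|_2^2 + \lambda |g|_r^2 .
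\end{align*}
The harmonic mean of the $m_i$ is $m = n/\sum_{i} m_i^{-1}$. We write $x \lesssim y$ if $x \leq Cy$ for a constant $C$ depending only on $\I$, $r$ and the constants in our assumptions, and $x \asymp y$ if $x \lesssim y \lesssim x$.

\section{Thin-Plate Spline Estimators of Functional Location}
\label{sec:2}

\subsection{The Estimators and the Assumptions}

Suppose that \eqref{eq:model} holds with $\mu_0 \in \BL_r$. Given a loss $\rho$ and a nonrandom $\lambda>0$, the estimator $\hmu$ is any minimiser over $\BL_r$ of
\begin{align*}
L_n(f) = \frac1n \sum_{i=1}^n \frac{1}{m_i} \sum_{j=1}^{m_i} \rho\bigl(Y_{ij} - f(\bT_{ij})\bigr) + \lambda |f|_r^2 .
\end{align*}
We impose three conditions on the loss and the errors. None of the constants below depends on $n$.
\begin{enumerate}[label=(C\arabic*), ref=(C\arabic*)]
\item \label{C1} The loss $\rho:\R \to \R$ is convex, and $\psi$ is a nondecreasing version of its derivative.
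\item \label{C2} The processes $\epsilon_1,\ldots,\epsilon_n$ are independent and identically distributed (i.i.d.).
\item \label{C3} Let $\Delta_v(e) = |\psi(e+v)-\psi(e)|$. There are $a,\kappa,K>0$ such that, for all $\bt \in \I$ and $|v| \leq \kappa$,
\begin{align*}
\E\{\psi(\epsilon_1(\bt))\} &= 0, & \E\{\psi(\epsilon_1(\bt))^2\} &\leq K, \\
\E\{\Delta_v(\epsilon_1(\bt))\} &\geq a|v|, & \E\{\Delta_v(\epsilon_1(\bt))^2\} &\leq K|v|.
\end{align*}
\end{enumerate}
The design is of one of two types.
\begin{enumerate}
\item[(F)] \emph{Fixed design.} For all $i$, $m_i=m$ and $\bT_{ij} = \bT_j \in \I$ is nonrandom. There are constants $A, B \geq 1$ such that $h_{\max} = \sup_{\bt \in \I} \min_j \|\bt - \bT_j\|$ and $h_{\min} = \min_{j \neq k} \|\bT_j - \bT_k\|$ satisfy $h_{\max} \leq B h_{\min}$ and $h_{\max}^{2r} \leq A \lambda$.
\item[(R)] \emph{Random design.} The $\bT_{ij}$ are i.i.d.\ on $\I$, independent of the $\epsilon_i$, with a density bounded away from zero and infinity.
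\end{enumerate}
As usual, each $\epsilon_i$ is understood to be jointly measurable with respect to a $\sigma$-algebra $\mathcal{A}_i$ and the Borel sets of $\I$, and independence refers to the $\mathcal{A}_i$.

These conditions follow from those of KNC. Conditions \ref{C1}, \ref{C2} and (R) correspond to their (A3), (A5) and (B1). Condition (F) follows from their (A1), (A2) and their choice $\lambda \sim C h_{\max}^{2r}$. The last requirement in \ref{C3} is their (A6). Their (A7) contains the first two, together with the expansion $\E\{\psi(\epsilon_1(\bt)+v)\} = \delta(\bt) v + o(v)$, uniformly in $\bt$, where $\inf_\I \delta>0$. This expansion gives the third requirement with $a = \inf_\I \delta/2$ and $\kappa$ small. Their (A4), a uniform bound on the local increments of $\psi$, is not needed.

The printed statements of their Theorems~2 and~3 do not list (A7), but both proofs invoke it and it cannot be left out. For example, $\rho(x) = (x-1)^2$, $\mu_0 = 0$ and $\epsilon_i = 0$ satisfy (A3)--(A6) and give $\hmu = -1$.

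\subsection{Existence}

Our proofs use only that $L_n(\hmu) \leq L_n(\mu_0)$, but for completeness we recall why a minimiser exists. Suppose that no nonzero polynomial of degree less than $r$ vanishes at all design points. Under (R) this holds almost surely for large $n$, and under (F) it follows for small $\lambda$ from Proposition~\ref{prop:2} below. Any values prescribed at the distinct design points then have a unique interpolant of least seminorm in $\BL_r$, and this interpolant is linear in the values \citep{Duc}. By \ref{C3}, $\psi$ takes both signs, so $\rho(x) \to \infty$ as $|x| \to \infty$. Hence $L_n$ is continuous and coercive on the finite-dimensional space of these interpolants. Its minimum there is its minimum over $\BL_r$.

\section{Asymptotic Properties}
\label{sec:3}

\subsection{A Bound Common to Both Designs}

Under (F), let $\nu$ be the uniform distribution on $\{\bT_1,\ldots,\bT_m\}$ and put $\chi=0$. Under (R), let $\nu$ be the law of $\bT_{11}$ and put $\chi=1$. For a function $F$ on $\I \times \R$ define
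\begin{align*}
P_n F = \frac1n \sum_{i=1}^n \frac{1}{m_i} \sum_{j=1}^{m_i} F\bigl(\bT_{ij}, \epsilon_i(\bT_{ij})\bigr).
\end{align*}
The following calculation is the only place where independence is used.

\begin{lemma}
\label{lem:var}
Assume \ref{C2} and either (F) or (R). Let $F$ be a measurable map from $\I \times \R$ to a separable Hilbert space, put $F_i(\bt) = F(\bt,\epsilon_i(\bt))$, and suppose that $\int \E\|F_1\|^2 \dd\nu<\infty$. Then $\E P_nF = \int \E F_1 \dd \nu$ and
\begin{align*}
\E \| P_nF - \E P_nF \|^2 \leq \frac1n\, \E \Bigl\| \int F_1 \dd\nu \Bigr\|^2 + \frac{\chi}{nm} \int \E\|F_1\|^2 \dd\nu .
\end{align*}
\end{lemma}

\begin{proof}
The averages $\xi_i = m_i^{-1} \sum_j F_i(\bT_{ij})$ are independent with mean $\int \E F_1 \dd\nu$, so the left side is at most $n^{-2} \sum_i \E\|\xi_i\|^2$. Under (F), $\xi_i = \int F_i \dd\nu$. Under (R), expanding the square gives
\begin{align*}
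\E\{\|\xi_i\|^2 \mid \mathcal{A}_i\} = \Bigl(1-\frac{1}{m_i}\Bigr) \Bigl\| \int F_i \dd\nu \Bigr\|^2 + \frac{1}{m_i} \int \|F_i\|^2 \dd\nu .
\end{align*}
In either case, take expectations and sum over $i$.
\end{proof}

We also need two deterministic inequalities, both obtained by rescaling one inequality on the unit ball. The first is the usual embedding for the weighted norm. The second is a sampling inequality in the spirit of \citet{Utr} and \citet{NWW}, proved by an oscillation argument familiar from sampling theory \citep{AG}. All remaining proofs are in the Appendix.

\begin{prop}
\label{prop:1}
There are $c_0>0$ and $\theta \in (0,1]$, depending only on $\I$ and $r$, such that the following hold for every $g \in \BL_r$.
\begin{enumerate}[label=(\roman*)]
\item If $0<\lambda \leq 1$, then $\sup_{\I} g^2 \leq c_0 \lambda^{-d/(2r)} \|g\|_\lambda^2$.
\item If $0<\eta \leq \theta$ and $\pi:\I \to \R^d$ is measurable with $\|\pi(\bt)-\bt\| \leq \eta$ for all $\bt \in \I$, then
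\begin{align*}
\|g \circ \pi - g\|_2 \leq \tfrac12 \|g\|_2 + \tfrac12 (\eta/\theta)^r |g|_r .
\end{align*}
\end{enumerate}
\end{prop}

Part (ii) lets us replace $g$ by a single value on each cell of a fine partition. The point at which this value is taken may depend on $g$, and this freedom is essential later.

\begin{prop}
\label{prop:2}
Assume (F) or (R). There is a $\lambda_0 \in (0,1]$, depending only on $\I$, $r$ and, under (F), on $A$, with the following property. For each $\lambda \in (0,\lambda_0]$ there is a finite nonrandom Borel partition $\Q$ of $\I$ into cells with $\nu(Q)>0$ such that, for all $g \in \BL_r$ and all choices of $\bt_Q \in \cconv Q$,
\begin{align}
\label{eq:cells}
\int g^2 \dd\nu \ \lesssim\ \|g\|_\lambda^2 \ \lesssim\ \sum_{Q \in \Q} \nu(Q)\, g(\bt_Q)^2 + \lambda |g|_r^2 .
\end{align}
Under (R), the number of cells satisfies $\#\Q \lesssim \lambda^{-d/(2r)}$.
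\end{prop}

We can now state the bound from which both rates follow.

\begin{theorem}
\label{thm:1}
Assume \ref{C1}--\ref{C3} and either (F) or (R). For every $n$ and every $\lambda \in (0,\lambda_0]$,
\begin{align*}
\E \min\bigl\{ \|\hmu - \mu_0\|_\lambda^2,\ \lambda^{d/(2r)} \bigr\} \lesssim V_n + \lambda |\mu_0|_r^2, \qquad \text{where} \quad V_n = \frac1n + \frac{\chi}{nm\lambda^{d/(2r)}} .
\end{align*}
\end{theorem}

The proof bounds the minimum, for all minimisers at once, by one explicit random variable. No measurable choice of $\hmu$ is therefore needed if expectations and probabilities are read as outer ones.

The idea is as follows. The remainder $\rho(e+u)-\rho(e)-\psi(e)u$ can only decrease when $u$ moves towards zero. For a lower bound, we may thus replace a perturbation $g$ of $\mu_0$ on each cell by its value closest to zero. The contribution of a cell then depends on $g$ only through the endpoint of a one-dimensional integral, whose integrand does not involve $g$. The random fluctuation of that integrand costs, in expectation, a constant times $\nu(Q)/n + \chi/(nm)$. Summing over the cells gives $V_n$.

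\subsection{Fixed Design}

\begin{theorem}
\label{thm:2}
Assume \ref{C1}--\ref{C3} and (F). If $\lambda \to 0$ and $n\lambda^{d/(2r)} \to \infty$, then $\|\hmu-\mu_0\|_\lambda^2 = O_{\mathbb{P}}(n^{-1}+\lambda)$. In particular, if $h_{\max} \to 0$, $\lambda \sim C h_{\max}^{2r}$ for some $C>0$ and $n h_{\max}^d \to \infty$, then
\begin{align*}
\int_\I |\hmu(\bt)-\mu_0(\bt)|^2 \dd\bt = O_{\mathbb{P}}\Bigl( \frac1n + h_{\max}^{2r} \Bigr).
\end{align*}
\end{theorem}

This contains Theorem~2 of KNC, which assumes that $C$ is large and that $n h_{\max}^{4d} \to \infty$. The latter condition is compatible with the parametric regime $h_{\max}^{2r} = O(n^{-1})$ only when $r>2d$. Here we may always take $\lambda = n^{-1}+h_{\max}^{2r}$, since then $n\lambda^{d/(2r)} \geq n^{1-d/(2r)} \to \infty$. With this choice the rate $n^{-1}+h_{\max}^{2r}$ holds for every $r>d/2$, however fast $h_{\max}$ tends to zero.

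\subsection{Random Design}

\begin{theorem}
\label{thm:3}
Assume \ref{C1}--\ref{C3} and (R). If $\lambda \to 0$, $n\lambda^{d/(2r)} \to \infty$ and $nm\lambda^{d/r} \to \infty$, then
\begin{align*}
\int_\I |\hmu(\bt)-\mu_0(\bt)|^2 \dd\bt \leq \|\hmu-\mu_0\|_\lambda^2 = O_{\mathbb{P}}\Bigl( \frac1n + \frac{1}{nm\lambda^{d/(2r)}} + \lambda \Bigr).
\end{align*}
\end{theorem}

This contains Theorem~3 of KNC, because their conditions $\lambda \to 0$ and $n\lambda^{2d/r} \to \infty$ imply ours. Their conditions permit $\lambda = O(n^{-1})$ only when $r>2d$. For bounded $m$, they permit the usual choice $\lambda = (nm)^{-2r/(2r+d)}$ only when $r>3d/2$. In Theorem~\ref{thm:3} the choice $\lambda = n^{-1} + (nm)^{-2r/(2r+d)}$ is always admissible, since $n\lambda^{d/(2r)} \geq n^{1-d/(2r)}$ and $nm\lambda^{d/r} \geq (nm)^{(2r-d)/(2r+d)}$. It yields
\begin{align*}
\|\hmu-\mu_0\|_2^2 = O_{\mathbb{P}}\bigl( n^{-1} + (nm)^{-2r/(2r+d)} \bigr)
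\end{align*}
for every $r>d/2$ and arbitrary $m_1,\ldots,m_n$.

\section{Discussion}

The proof gives a direct reading of the phase transition. Variation between subjects costs each cell an amount proportional to its mass, so its total is of order $n^{-1}$ however fine the partition. Random sampling points add a fixed cost of order $(nm)^{-1}$ per cell. The error is parametric once the penalty and the total of these fixed costs are both $O(n^{-1})$.

Theorem~\ref{thm:1} is also a first step in the non-asymptotic analysis that KNC propose as future work, although its tail bounds are only those given by Markov's inequality. The monotonicity of $\psi$ is essential to our argument. It therefore does not cover local minimisers for non-convex losses, on which KNC comment after their theorems.

\appendix

\section{Appendix: Proofs}

We use two textbook facts. First, a bounded Lipschitz domain satisfies the cone condition \citep[Chapter~4]{AF}. Thus there is a nonempty open truncated cone $\Gamma \subset \B$ with vertex at the origin and, for each $\bt \in \I$, an orthogonal matrix $\bP_\bt$ such that
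\begin{align}
\label{eq:cone}
\bt + h \bP_\bt \Gamma \subset \I, \quad (0<h \leq 1).
\end{align}
Second, there is a $c_0>0$ such that every continuous $w \in \mathcal{H}^r(\B)$ on $\overline{\B}$ satisfies
\begin{align}
\label{eq:morrey}
w(\mathbf{0})^2 + \sup_{0<\|\bx\| \leq 1} \frac{|w(\bx)-w(\mathbf{0})|^2}{\|\bx\|} \leq c_0 \Bigl( \int_\Gamma w^2 + \int_\B |D^r w|^2 \Bigr).
\end{align}
Indeed, $r-d/2 \geq 1/2$, so $\mathcal{H}^r(\B)$ embeds in the H\"older space $\mathcal{C}^{0,1/2}(\overline{\B})$ \citep[Theorem~4.12]{AF}. By the generalized Poincar\'e inequality, the bracket on the right is the square of an equivalent norm on $\mathcal{H}^r(\B)$ \citep[Section~1.1]{Maz}.

\begin{proof}[Proof of Proposition~\ref{prop:1}]
For $\bt \in \I$ and $0<h \leq 1$ put
\begin{align*}
G_h(\bt) = c_0 h^{-d} \int_{\bt+h\B} \bigl( \mathbf{1}_\I\, g^2 + h^{2r} |D^r g|^2 \bigr).
\end{align*}
Apply \eqref{eq:morrey} to $w(\bx) = g(\bt+h\bP_\bt\bx)$. By \eqref{eq:cone} and a change of variables,
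\begin{align}
\label{eq:local}
g(\bt)^2 \leq G_h(\bt), \qquad |g(\bs)-g(\bt)|^2 \leq \frac{\|\bs-\bt\|}{h}\, G_h(\bt) \quad \text{whenever } \|\bs-\bt\| \leq h.
\end{align}
The first inequality with $h=\lambda^{1/(2r)}$ gives (i). For (ii), set $\theta = \min\{1, (4c_0|\B|)^{-1}\}$ and use the second inequality with $h = \eta/\theta$ and $\bs=\pi(\bt)$. By Fubini's theorem,
\begin{align*}
\|g\circ\pi-g\|_2^2 \leq \theta \int_\I G_h(\bt) \dd\bt \leq \theta c_0 |\B| \bigl( \|g\|_2^2 + h^{2r}|g|_r^2 \bigr) \leq \tfrac14 \bigl( \|g\|_2 + h^r |g|_r \bigr)^2,
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Put $\eta = d^{1/2}\lambda^{1/(2r)}$ under (R) and $\eta = 2h_{\max}$ under (F). In both cases $\eta^{2r} \lesssim \lambda$, and we choose $\lambda_0$ so that $\lambda \leq \lambda_0$ implies $\eta \leq \theta$. We first construct cells of diameter at most $\eta$ with $\nu(Q) \asymp |Q| > 0$.

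Under (R), take the nonempty intersections of $\I$ with a grid of half-open cubes of side $\lambda^{1/(2r)}$. They have positive volume because $\I$ is open, and $\#\Q \lesssim \lambda^{-d/(2r)}$ because $\I$ is bounded. The bounds on the density give $\nu(Q) \asymp |Q|$.

Under (F), let $Q_j$ be the set of points of $\I$ whose nearest design point is $\bT_j$, with ties broken by index. This cell lies within distance $h_{\max}$ of $\bT_j$. It contains the cone \eqref{eq:cone} with $\bt=\bT_j$ and $h = h_{\max}/(2B) \leq h_{\min}/2$. Hence $|Q_j| \asymp h_{\max}^d$ for all $j$. The $m$ volumes sum to $|\I|$, so $|Q_j| \asymp 1/m = \nu(Q_j)$.

Now define $\pi = \bt_Q$ on $Q$. A set and its closed convex hull have the same diameter, so Proposition~\ref{prop:1}(ii) applies. With the triangle inequality it gives
\begin{align*}
\|g\|_2 \leq 2\|g\circ\pi\|_2 + (\eta/\theta)^r |g|_r, \qquad \|g\circ\pi\|_2 \leq 2\|g\|_2 + (\eta/\theta)^r |g|_r .
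\end{align*}
Here $\|g\circ\pi\|_2^2 \asymp \sum_Q \nu(Q) g(\bt_Q)^2$ and $\eta^{2r} \lesssim \lambda$, so the first bound proves the right inequality in \eqref{eq:cells}. Under (F), the second bound with $\bt_{Q_j} = \bT_j$ proves the left inequality. Under (R), the left inequality holds because the density is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $J(u)$ denote the closed interval with endpoints $0$ and $u$. Since $\psi$ is nondecreasing, $\rho(e+u)-\rho(e) = \psi(e)u + \int_{J(u)} \Delta_v(e) \dd v$. Therefore, for $g \in \BL_r$,
\begin{align}
\label{eq:decomp}
L_n(\mu_0-g) - L_n(\mu_0) = S(g) + R(g) + \lambda|g|_r^2 - 2\lambda(\mu_0,g)_r,
\end{align}
where, with $P_n$ acting on the variables $(\bt,e)$,
\begin{align*}
S(g) = P_n \bigl[ \psi(e) g(\bt) \bigr], \qquad R(g) = P_n \Bigl[ \int_{J(g(\bt))} \Delta_v(e) \dd v \Bigr].
\end{align*}

\medskip\noindent\emph{Step 1: the linear term.}
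The dual of the separable inner product space $(\BL_r,\|\cdot\|_\lambda)$ is a separable Hilbert space; denote its norm by $\|\cdot\|_*$. For $\bt \in \I$, the functional $\ev_\bt: g \mapsto g(\bt)$ satisfies $\|\ev_\bt\|_*^2 \leq c_0\lambda^{-d/(2r)}$ by Proposition~\ref{prop:1}(i), and it is continuous in $\bt$ by \eqref{eq:local}. We have $S = P_nF$ with $F(\bt,e) = \psi(e)\ev_\bt$. By \ref{C3}, $\E F_1(\bt) = 0$ and $\E\|F_1(\bt)\|_*^2 \lesssim \lambda^{-d/(2r)}$. The Schwarz inequality and the left inequality in \eqref{eq:cells} give
\begin{align*}
\E \Bigl\| \int F_1 \dd\nu \Bigr\|_*^2 = \E \sup_{\|g\|_\lambda \leq 1} \Bigl( \int \psi(\epsilon_1)\, g \dd\nu \Bigr)^2 \lesssim \E \int \psi(\epsilon_1)^2 \dd\nu \leq K .
\end{align*}
Lemma~\ref{lem:var} now yields
\begin{align}
\label{eq:S}
\E \|S\|_*^2 \lesssim V_n .
\end{align}

\medskip\noindent\emph{Step 2: the remainder.}
Let $\Q$ be the partition of Proposition~\ref{prop:2}. For $Q \in \Q$ and $0<|v| \leq \kappa$ define the real random variables
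\begin{align*}
D_Q(v) = P_n\bigl[ \mathbf{1}_Q(\bt) \Delta_v(e) \bigr], \qquad N_Q(v) = D_Q(v) - \E D_Q(v).
\end{align*}
By the Schwarz inequality, $(\int_Q \Delta_v(\epsilon_1) \dd\nu)^2 \leq \nu(Q) \int_Q \Delta_v(\epsilon_1)^2 \dd\nu$. Hence Lemma~\ref{lem:var} and \ref{C3} give
\begin{align}
\label{eq:moments}
\E D_Q(v) \geq a\,\nu(Q)|v|, \qquad \E\{N_Q(v)^2\} \leq K \nu(Q)|v| \Bigl( \frac{\nu(Q)}{n} + \frac{\chi}{nm} \Bigr).
\end{align}
Set
\begin{align*}
W = \sum_{Q \in \Q} \int_{-\kappa}^{\kappa} \frac{N_Q(v)^2}{2a\,\nu(Q)|v|} \dd v .
\end{align*}
On taking expectations, the factor $\nu(Q)|v|$ in \eqref{eq:moments} cancels against the denominator, so
\begin{align}
\label{eq:W}
\E W \leq \frac{\kappa K}{a} \Bigl( \frac1n + \frac{\chi\, \#\Q}{nm} \Bigr) \lesssim V_n .
\end{align}

Now let $g$ be any element of $\BL_r$ with $\sup_\I |g| \leq \kappa$, and let $\bt_Q$ minimise $|g|$ over the compact connected set $\cconv Q$. Either $g(\bt_Q) = 0$, or $g$ has constant sign on this set. In both cases
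\begin{align*}
J(g(\bt_Q)) \subset J(g(\bt)) \subset [-\kappa,\kappa] \quad \text{for all } \bt \in Q.
\end{align*}
Since $\Delta_v \geq 0$, shrinking the intervals of integration gives
\begin{align*}
R(g) \geq \sum_{Q \in \Q} \int_{J(g(\bt_Q))} D_Q(v) \dd v .
\end{align*}
For $y>0$ and $z \in \R$, the inequality $(y+z)^2 \geq 0$ can be written as $y+z \geq y/2 - z^2/(2y)$. With $y = a\,\nu(Q)|v|$ and $z = N_Q(v)$, it follows from \eqref{eq:moments} that
\begin{align*}
D_Q(v) \geq \frac{a\,\nu(Q)|v|}{2} - \frac{N_Q(v)^2}{2a\,\nu(Q)|v|} .
\end{align*}
Integrate this over $J(g(\bt_Q))$ and sum over $Q$ to obtain
\begin{align}
\label{eq:R}
R(g) \geq \frac a4 \sum_{Q \in \Q} \nu(Q)\, g(\bt_Q)^2 - W .
\end{align}
The variable $W$ does not depend on $g$, and \eqref{eq:R} holds for all such $g$ simultaneously.

\medskip\noindent\emph{Step 3: convexity.}
Put $\tau = \kappa^2 \lambda^{d/(2r)}/c_0$ and suppose that $\|g\|_\lambda^2 \leq \tau$. Then $\sup_\I|g| \leq \kappa$ by Proposition~\ref{prop:1}(i). By \eqref{eq:R} and the right inequality in \eqref{eq:cells}, $R(g)+\lambda|g|_r^2 \geq c_1\|g\|_\lambda^2 - W$ for a constant $c_1 \asymp 1$. The other two terms in \eqref{eq:decomp} are together at most $U\|g\|_\lambda$ in absolute value, where $U = \|S\|_* + 2\lambda^{1/2}|\mu_0|_r$. Hence
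\begin{align}
\label{eq:final}
L_n(\mu_0-g)-L_n(\mu_0) \geq c_1\|g\|_\lambda^2 - U\|g\|_\lambda - W \geq \frac{c_1}{2} \bigl( \|g\|_\lambda^2 - Z \bigr), \qquad Z := \frac{U^2}{c_1^2} + \frac{2W}{c_1} .
\end{align}
Take $g = s(\mu_0-\hmu)$, with $s \in [0,1]$ chosen so that $\|g\|_\lambda^2 = \min\{\|\hmu-\mu_0\|_\lambda^2, \tau\}$. The function $\mu_0-g$ lies on the segment from $\mu_0$ to $\hmu$. As $L_n$ is convex and $L_n(\hmu) \leq L_n(\mu_0)$, the left side of \eqref{eq:final} is at most zero. Therefore
\begin{align*}
\min\bigl\{ \|\hmu-\mu_0\|_\lambda^2,\ \tau \bigr\} \leq Z .
\end{align*}
Finally, $\E Z \lesssim V_n + \lambda|\mu_0|_r^2$ by \eqref{eq:S} and \eqref{eq:W}, and $\tau \asymp \lambda^{d/(2r)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:2} and~\ref{thm:3}]
Let $C_n = V_n+\lambda$. Since $2r>d$, the limit conditions of either theorem give
\begin{align*}
\frac{C_n}{\lambda^{d/(2r)}} = \frac{1}{n\lambda^{d/(2r)}} + \frac{\chi}{nm\lambda^{d/r}} + \lambda^{1-d/(2r)} \to 0 .
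\end{align*}
Fix $M>0$. For all large $n$ we have $\lambda \leq \lambda_0$ and $MC_n \leq \lambda^{d/(2r)}$. Theorem~\ref{thm:1} and Markov's inequality then yield
\begin{align*}
\mathbb{P}\bigl( \|\hmu-\mu_0\|_\lambda^2 \geq MC_n \bigr) \lesssim \frac{1+|\mu_0|_r^2}{M} .
\end{align*}
Thus $\|\hmu-\mu_0\|_2^2 \leq \|\hmu-\mu_0\|_\lambda^2 = O_{\mathbb{P}}(C_n)$, which is Theorem~\ref{thm:2} for $\chi=0$ and Theorem~\ref{thm:3} for $\chi=1$.
\end{proof}

\end{document}
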